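\documentclass{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}

\title{On Embedded Eigenvalues of Arbitrary Metric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the theorems of von Neumann--Wigner, Naboko and Simon on embedded eigenvalues hold on every infinite, locally finite metric graph with edge lengths bounded below. Any countable set of positive energies in the essential spectrum of the Laplacian becomes a set of eigenvalues once a suitable, arbitrarily small, decaying real potential is added. We also characterize the new eigenvalues that can be created with decay arbitrarily close to $1/|x|$, the optimal rate on the half-line. No symmetry, periodicity or growth condition is assumed. The main tool is a dimension-free result: every real approximate eigenvector of a real self-adjoint operator is close to an exact eigenvector of a perturbation by a small real potential.
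\end{abstract}

\section{Introduction}

A recurring question about Schr\"odinger operators on graphs is which spectral phenomena a given geometry permits. For infinite metric graphs (see \cite{BK} for background), most of the known answers come from examples that reduce to one dimension. Naimark and Solomyak \cite{NS} carried out such a reduction for radial trees, and it underlies results on singular spectrum \cite{BF} and on localization \cite{HP}. Building on the discrete theory of \cite{BrKe}, Breuer and Levi \cite{BL} extended it to family preserving graphs, with the aim of enlarging the supply of graphs with interesting spectra (see also \cite{KN}). These methods do not tell us whether the phenomena they produce can also occur when there is no symmetry.

A basic test case is that of eigenvalues embedded in the continuum. Von Neumann and Wigner \cite{NW} found a real potential of size $O(1/x)$ with a positive eigenvalue. Naboko \cite{Na}, under an independence condition, and Simon \cite{Si}, in general, showed that on the half-line any countable set of positive energies can be made into eigenvalues by a potential bounded by $g(x)/(1+x)$, where $g$ tends to infinity arbitrarily slowly. Both rates are optimal \cite{Ka,KLS}.

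There are versions of these results for discrete and periodic operators in one dimension \cite{JNW,LL,LO} and for rotationally symmetric manifolds \cite{JL}. Single eigenvalues have also been embedded for operators with constant coefficients in higher dimensions \cite{IJ,FS,Cu}. On periodic graphs, embedded eigenvalues caused by local defects are tied to compactly supported eigenfunctions or to reducibility of the Fermi surface \cite{KV,Sh}. All the constructions known to us need detailed information on the solutions of the unperturbed equation. This comes from separation of variables, the Fourier transform or Floquet theory, none of which is available on a general graph.

Our purpose is to show that no such information is needed. We prove the Naboko--Simon theorem, with its original rate of decay, on every locally finite metric graph whose edge lengths are bounded below. The degrees may be unbounded and the volume may grow at any rate. The lengths and the real vertex conditions are otherwise arbitrary, so they may be disordered. The perturbation can even be taken to be geometric, in the form of a slight change in the cross-section of the edges.

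The proof has two ingredients. The first concerns an arbitrary self-adjoint operator on an $L^2$ space that commutes with complex conjugation. We show that an approximate eigenvector with error $\eta$ can be corrected to an exact one by a real potential of size $O(\eta)$, with an absolute constant. As in \cite{NW}, the potential is obtained by dividing by the intended eigenfunction, and the difficulty lies in the zeros of that function. We move the zeros with the help of the resolvent and avoid them by averaging. The second ingredient uses the edges. A potential on an edge can be replaced by another that acts in the same way on one solution and does not act on finitely many others. This lets us add eigenvalues one at a time.

\begin{rem}
Approximate eigenvectors were used in \cite{BC} to produce non-real eigenvalues by means of complex potentials. For real potentials and real eigenvalues the situation is different, and the result is false without time-reversal symmetry (Remark \ref{rem_real}). The idea of controlling transfer matrices at several energies at once appears in the work of Avila and Damanik \cite{AD} on generic potentials on $\mathbb Z$. Lemma \ref{lem_local} is a simple statement in the same spirit. It controls only one solution at each energy, which is what allows us to work at the zero potential and keep the optimal rate.
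\end{rem}

Section 2 fixes the setting and states the results. Section 3 contains the construction of the potentials. In Section 4 we study the set of energies at which the optimal rate is available, and in Section 5 we give examples. Some standard facts are proved in the appendix.

\section{Definitions and Statement of the Main Results}

\subsection{Some Definitions}

Throughout, $\Gamma$ is a connected metric graph with infinitely many edges, in which all degrees are finite and
\[
\ell=\inf_{e} l(e)>0 .
\]
Here $l(e)$ is the length of the edge $e$, which we identify with $[0,l(e)]$. We fix a root $o$ and write $|x|$ for the distance from $x\in\Gamma$ to $o$. A bounded set meets only finitely many edges.

At each vertex $v$ we impose a \emph{real self-adjoint vertex condition}. This means that the values and outgoing derivatives at $v$ must lie in a given Lagrangian subspace of $\mathbb C^{2\deg(v)}$ that is invariant under complex conjugation. The Kirchhoff condition, the Dirichlet condition and all $\delta$-couplings are of this type. The Laplacian $H$ acts by $Hf=-f''$. Its domain $D(H)$ consists of all $f\in L^2(\Gamma)$ that lie in $H^2(e)$ on each edge, satisfy the vertex conditions, and have $f''\in L^2(\Gamma)$.

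Inserting Kirchhoff vertices of degree two does not change $H$. In the proofs we therefore assume that $\ell\le l(e)\le 2\ell$ for all $e$. Then
\begin{equation}\label{eq_interp}
\|f'\|_{L^2(e)}\le C\left(\|f\|_{L^2(e)}+\|f''\|_{L^2(e)}\right),
\end{equation}
with $C$ depending only on $\ell$. In particular $1_B(H-i)^{-1}$ is compact for bounded $B\subseteq\Gamma$, so a bounded potential that tends to zero at infinity does not change the essential spectrum $\ess(H)$.

\begin{prop}\label{prop_basic}
The operator $H$ is self-adjoint, and the compactly supported elements of $D(H)$ form a core. There is a function $\rho:\Gamma\to[1,\infty)$, with $\bigl|\rho(x)-1-|x|\bigr|\le2\ell$, that has the following property. Let $\phi\in C^\infty(\R)$ be bounded together with its first two derivatives, let $r\ge1$ and $c\in\R$, and put $\chi=\phi((\rho-c)/r)$. Then $\chi D(H)\subseteq D(H)$, and for all $f\in D(H)$ and all edges $e$,
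\begin{equation}\label{eq_comm}
\|[H,\chi]f\|_{L^2(e)}\le \frac Cr\left(\|f\|_{L^2(e)}+\|Hf\|_{L^2(e)}\right),
\end{equation}
where $C$ depends only on $\ell$ and $\phi$.
\end{prop}

We postpone the proof to the appendix. The following quantitative form of Weyl's criterion singles out the energies that matter for the rate of decay.

\begin{defn}\label{def_sigma}
A number $E\in\R$ belongs to $\Sigma$ if there is $K\geq1$ such that, for arbitrarily large $R$, some unit vector $u\in D(H)$ is supported in $\{R/K\le|x|\le R\}$ and satisfies $\|(H-E)u\|\le K/R$.
\end{defn}

Clearly $\Sigma\subseteq\ess(H)$. Finally, we call $g:\Gamma\to(0,\infty)$ a \emph{gauge} if $\inf g>0$ and $g(x)\to\infty$ as $|x|\to\infty$.

\subsection{The Main Results}

\begin{thm}\label{thm_main}
Let $S\subseteq(0,\infty)$ be finite or countable, and let $\varepsilon>0$.

$(i)$ If $S\subseteq\ess(H)$, there is a real potential $V$, with $|V|\le\varepsilon$ and $V(x)\to0$ as $|x|\to\infty$, such that every point of $S$ is an eigenvalue of $H+V$. If $S$ is finite, one can take $V(x)=O(1/|x|)$.

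$(ii)$ If $S\subseteq\Sigma$, then for every gauge $g$ one can require in addition that
\begin{equation}\label{eq_rate}
|V(x)|\le\frac{g(x)}{1+|x|}\qquad\text{for all }x\in\Gamma .
\end{equation}

In both cases one can take $V=\varphi''+(\varphi')^2$, where $\varphi$ is real and smooth, vanishes near the vertices, and obeys the same bounds as $V$.
\end{thm}

\begin{rem}
Let $w=e^{2\varphi}$. The unitary map $f\mapsto e^{\varphi}f$ from $L^2(\Gamma,w\,dx)$ to $L^2(\Gamma)$ takes the operator $f\mapsto-w^{-1}(wf')'$, with the same vertex conditions, to $H+V$. Thus the eigenvalues can be produced without any potential, by giving the edges a cross-section $w$ that is uniformly close to $1$ and tends to $1$ at infinity.
\end{rem}

The next result shows that $\Sigma$ is large, and that for energies that are not already eigenvalues it is exactly the right set in part $(ii)$.

\begin{thm}\label{thm_sigma}
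$(i)$ The continuous part of every spectral measure of $H$ is carried by $\Sigma$. Moreover, $\Sigma$ is dense in the interior of $\sigma(H)$.

$(ii)$ If $E\notin\Sigma$ and $E$ is not an eigenvalue of $H$, there is a gauge $g$ such that $E$ is not an eigenvalue of $H+V$ for any $V$ satisfying \eqref{eq_rate}.
\end{thm}

Taking $S$ to be a countable dense subset of $\Sigma\cap(0,\infty)$, we obtain the following.

\begin{cor}\label{cor_dense}
For every gauge $g$ there is a real $V$ satisfying \eqref{eq_rate} such that the closure of the set of eigenvalues of $H+V$ contains the positive part of the continuous spectrum of $H$, as well as every open interval contained in $\sigma(H)\cap(0,\infty)$.
\end{cor}

\begin{rem}
These rates cannot be improved in general, as the half-line shows. There, a potential of size $o(1/x)$ has no positive eigenvalues \cite{Ka}, and the positive eigenvalues of a potential of size $O(1/x)$ have a finite sum \cite{KLS}.
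\end{rem}

Theorem \ref{thm_main} rests on the following abstract result. We call an operator on an $L^2$ space \emph{real} if it commutes with complex conjugation.

\begin{thm}\label{thm_abstract}
Let $A$ be a real self-adjoint operator on $L^2(X,\mu)$, where $\mu$ is $\sigma$-finite. Let $u\in D(A)$ be real and let $\gamma>0$. Then there are a real $U\in L^\infty(X)$ and a real $\psi\in D(A)$ such that
\begin{equation}\label{eq_abstract}
(A+U)\psi=0,\qquad \|U\|_\infty\le2^{13}\gamma,\qquad\|\psi-u\|\le\frac{4\|Au\|}{\gamma}.
\end{equation}
Suppose in addition that $X=\Gamma$, that $A=H+Q$ with $Q$ real and bounded, that $\gamma\le1$, and that $u$ is supported in $\{|x|\le R\}$. Then one can also arrange that
\begin{equation}\label{eq_tail}
|U(x)|\le\frac{C}{|x|-R}\qquad\text{for }|x|>R,
\end{equation}
where $C$ depends only on $\ell$ and $\|Q\|_\infty$.
\end{thm}

\begin{rem}\label{rem_real}
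The assumption that $A$ is real is essential. The operator $A=-i\,d/dx$ on $L^2(\R)$ has real unit vectors $u$ with $\|Au\|$ arbitrarily small. However, $A+U$ is unitarily equivalent to $A$ for every bounded real $U$, so it has no eigenvalues.
\end{rem}

\section{Proof of Theorem \ref{thm_main}}

We first prove Theorem \ref{thm_abstract}, which produces one eigenvalue. We then show how to add an eigenvalue without disturbing those already present.

\subsection{From Approximate to Exact Eigenvectors}

The following lemma reduces the error of an approximate solution by a fixed factor. Put $T=2^{12}$.

\begin{lem}\label{lem_step}
Let $A$ be real and self-adjoint on $L^2(X,\mu)$, let $u\in D(A)$ be real, and let $\gamma>0$. Write $\eta=\|Au\|$. There are a real $v\in D(A)$ and a real function $\xi$ such that
\[
\|v\|\le\frac{2\eta}\gamma,\qquad\|Av\|\le3\eta,\qquad\|\xi\|_\infty\le T\gamma,\qquad\|(A+\xi)(u+v)\|\le\frac\eta8 .
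\]
\end{lem}

\begin{proof}
Define real functions $a,b\in D(A)$ by
\[
a+ib=-(A-i\gamma)^{-1}Au .
\]
Then $\|a\|,\|b\|\le\eta/\gamma$ and $A(u+a+ib)=i\gamma(a+ib)$. Since $A$ is real, we can separate real and imaginary parts to get
\[
A(u+a)=-\gamma b,\qquad Ab=\gamma a .
\]
For $|s|\le1/16$ put $v_s=a+sb$ and $u_s=u+v_s$. Then
\begin{equation}\label{eq_us}
Au_s=-\gamma b+\gamma sa .
\end{equation}
In particular $\|v_s\|\le2\eta/\gamma$ and $\|Av_s\|\le\|Au_s\|+\|Au\|\le3\eta$.

The second term in \eqref{eq_us} has norm at most $\eta/16$. The first can be cancelled by a bounded potential wherever $u_s$ is not too small. Let
\[
B_s=\{x\in X:\ T|u_s(x)|<|b(x)|\}.
\]
If $b(x)\ne0$, then $s\mapsto u_s(x)$ is affine with slope $b(x)$, so $\{s:x\in B_s\}$ has length at most $2/T$. Averaging over $s$ and using Tonelli's theorem,
\[
8\int_{-1/16}^{1/16}\|b1_{B_s}\|^2\,ds\le\frac{16}T\|b\|^2=\frac{\|b\|^2}{256}.
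\]
We may therefore fix $s$ with $\|b1_{B_s}\|\le\|b\|/16$. Let $v=v_s$. Put $\xi=\gamma b/u_s$ on the set $\{b\neq0\}\setminus B_s$, where $u_s$ does not vanish, and put $\xi=0$ elsewhere. Then $|\xi|\le T\gamma$ and
\[
(A+\xi)u_s=-\gamma b1_{B_s}+\gamma sa .
\]
Each term on the right has norm at most $\eta/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_abstract}]
Let $\eta=\|Au\|$, $A_0=A$, $u_0=u$ and $\gamma_k=2^{-k}\gamma$. Given $A_k$ and $u_k$, put $\eta_k=\|A_ku_k\|$ and apply Lemma \ref{lem_step} with $\gamma_k$ to obtain $v_k$ and $\xi_k$. Set
\[
A_{k+1}=A_k+\xi_k,\qquad u_{k+1}=u_k+v_k .
\]
Each $A_k$ is real and self-adjoint on $D(A)$, and
\begin{equation}\label{eq_iter}
\eta_{k+1}\le\frac{\eta_k}4,\qquad\|u_{k+1}-u_k\|\le\frac{2\eta_k}{\gamma_k},\qquad\|\xi_k\|_\infty\le T\gamma_k .
\end{equation}
Hence $\|u_{k+1}-u_k\|\le2^{1-k}\eta/\gamma$, and $u_k$ converges to a real $\psi$ with $\|\psi-u\|\le4\eta/\gamma$. The series $U=\sum_k\xi_k$ converges uniformly, and $\|U\|_\infty\le2T\gamma$. Moreover,
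\[
Au_k=A_ku_k-(\xi_0+\dots+\xi_{k-1})u_k\longrightarrow-U\psi .
\]
Since $A$ is closed, \eqref{eq_abstract} follows.

For the second assertion we insert a cutoff at each step. Fix a smooth $\phi:\R\to[0,1]$ that equals $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$. For a constant $L\ge2$ to be chosen, define
\[
R_0=R+1+2\ell,\qquad R_{k+1}=R_k+\frac L{\gamma_k},\qquad\chi_k=\phi\left(\frac{\gamma_k(\rho-R_k)}L\right).
\]
Suppose that $u_k$ is supported in $\{\rho\le R_k\}$, as is the case for $k=0$. Take $v_k$ and $\xi_k$ from the lemma, but now put
\[
u_{k+1}=\chi_k(u_k+v_k)=u_k+\chi_kv_k ,
\]
and redefine $\xi_k$ to be zero where $\chi_k=0$. Both $u_{k+1}$ and $\xi_k$ are then supported in $\{\rho\le R_{k+1}\}$. Since $[H,\chi_k]u_k=0$,
\[
A_{k+1}u_{k+1}=\chi_k(A_k+\xi_k)(u_k+v_k)+[H,\chi_k]v_k .
\]
The first term is unaffected by the change in $\xi_k$, so its norm is at most $\eta_k/8$. For the second, $A_k-H$ is a potential bounded by $\|Q\|_\infty+2T$. By \eqref{eq_comm} and $\gamma_k\le1$,
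\[
\|[H,\chi_k]v_k\|\le\frac{C_1\gamma_k}L\left(\|v_k\|+\|A_kv_k\|\right)\le\frac{5C_1}L\,\eta_k ,
\]
where $C_1$ depends only on $\ell$ and $\|Q\|_\infty$. With $L=\max(2,40C_1)$, the inequalities \eqref{eq_iter} still hold, and so does \eqref{eq_abstract}.

Finally, $R_{k+1}\le R_0+2L/\gamma_k$. If $\rho(x)>R_0$ and $\xi_k(x)\neq0$, it follows that $\gamma_k\le2L/(\rho(x)-R_0)$. Summing over these $k$ gives
\[
|U(x)|\le\frac{4TL}{\rho(x)-R_0}.
\]
We have $\rho(x)-R_0\ge|x|-R-4\ell$, so this proves \eqref{eq_tail} when $|x|-R\ge8\ell$. In the remaining range we use $|U|\le2T$.
\end{proof}

\subsection{Separating the Energies}

For a real smooth function $\varphi$ write $V[\varphi]=\varphi''+(\varphi')^2$. For a solution $y$ of a second order equation write $\mathbf y(t)=(y(t),y'(t))$.

\begin{lem}\label{lem_local}
Let $J=[\alpha,\beta]$ with $\alpha<\beta$, and let $E_1,\dots,E_n$ be distinct positive numbers. Denote by $M_j(\varphi)$ the transfer matrix across $J$ of the equation $-y''+V[\varphi]y=E_jy$. There are a finite-dimensional normed space $F$ of real functions in $C_c^\infty(\alpha,\beta)$ and constants $\tau_0,C>0$ with the following property. If $0\le\tau\le\tau_0$ and $p_j,q_j\in\R^2$ satisfy
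\[
|q_j-M_j(0)p_j|\le\tau|p_j|,\qquad j=1,\dots,n,
\]
then there is $\varphi\in F$ with $\|\varphi\|_F\le C\tau$ and $M_j(\varphi)p_j=q_j$ for all $j$.
\end{lem}

\begin{proof}
If $p_j=0$, then $q_j=0$ and the $j$-th condition holds for every $\varphi$. In that case we replace $p_j$ by any unit vector and $q_j$ by $M_j(0)p_j$. By homogeneity we may thus assume that all $p_j$ are unit vectors.

Let $k_j=\sqrt{E_j}$. The $2n$ functions $\cos2k_jt$ and $\sin2k_jt$ are linearly independent on $J$. We can therefore choose $F$, of real dimension $2n$, so that the map
\begin{equation}\label{eq_fourier}
F\ni\varphi\longmapsto\left(\int_J\varphi(t)e^{2ik_jt}\,dt\right)_{j=1}^n\in\mathbb C^n
\end{equation}
is bijective. Give $F$ any norm. For $p=(p_1,\dots,p_n)$ define the smooth map
\[
\Phi_p:F\to\R^{2n},\qquad\Phi_p(\varphi)=\bigl(M_j(\varphi)p_j\bigr)_{j=1}^n .
\]

We claim that $D\Phi_p(0)$ is invertible. Let $\varphi$ lie in its kernel, and fix $j$. The solution of the free equation with data $p_j$ at $\alpha$ has the form $y(t)=c\cos(k_jt+\theta)$ with $c\ne0$. Its first variation $\dot y$ in the direction $\varphi$ solves $\dot y''+E_j\dot y=\varphi''y$. The Cauchy data of $\dot y$ vanish at $\alpha$ and, by assumption, at $\beta$. For every solution $z$ of $z''+E_jz=0$ we get
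\[
0=\Bigl[\dot y'z-\dot yz'\Bigr]_\alpha^\beta=\int_J\varphi''\,yz\,dt=\int_J\varphi\,(yz)''\,dt .
\]
For $z=e^{i(k_jt+\theta)}$ we have $(yz)''=-2ck_j^2e^{2i(k_jt+\theta)}$. Hence all the integrals in \eqref{eq_fourier} vanish, and $\varphi=0$. This proves the claim.

The parameter $p$ ranges over a compact set. Thus $\|D\Phi_p(0)^{-1}\|$, and the second derivatives of $\Phi_p$ near $0$, are bounded uniformly in $p$. The inverse function theorem now gives the lemma, with constants independent of $p$.
\end{proof}

It is convenient to describe eigenfunctions by their boundary values. Let $W$ be a bounded real potential. By an \emph{$E$-datum for $W$} we mean a family $(P_e^-,P_e^+)_e$ of pairs of vectors in $\R^2$, regarded as Cauchy data at the two ends of each edge, such that
\begin{itemize}
\item $0<\sum_e|P_e^-|^2<\infty$, and the data satisfy the vertex conditions;
\item the transfer matrix of $-y''+Wy=Ey$ across $e$ maps $P_e^-$ to $P_e^+$, for every $e$.
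\end{itemize}
Since $\ell\le l(e)\le2\ell$, the $L^2(e)$ norm of a solution is comparable to the norm of its Cauchy data at any point of $e$, uniformly in $e$. The $E$-data for $W$ are therefore exactly the boundary values of the real eigenfunctions of $H+W$ with eigenvalue $E$.

\begin{prop}\label{prop_add}
Let $J\subseteq(0,\ell)$, $E_1,\dots,E_n$ and $F$ be as in Lemma \ref{lem_local}. There are $\tau_1,C>0$ with the following property. Let $W,U$ be real potentials with $\|W\|_\infty\le1$ and $\|U\|_\infty\le\tau_1$, and suppose that $W$ vanishes on the copy of $J$ in every edge. Let $P_j$ be an $E_j$-datum for $W$ for each $j<n$, and let $P_n$ be an $E_n$-datum for $W+U$. Then there is a function $\varphi$ on $\Gamma$ with
\begin{equation}\label{eq_phi}
\varphi|_e\in F,\qquad\|\varphi|_e\|_F\le C\|U\|_{L^\infty(e)}\qquad\text{for every edge }e,
\end{equation}
such that $P_j$ is an $E_j$-datum for $W+V[\varphi]$ for every $j\le n$.
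\end{prop}

\begin{proof}
Take $\tau_1\le1$ and fix an edge $e=[0,l]$. Let $y_j^-$ and $y_j^+$ be the solutions of $-y''+Wy=E_jy$ on $e$ with
\[
\mathbf y_j^-(0)=P_{j,e}^-,\qquad\mathbf y_j^+(l)=P_{j,e}^+ .
\]
Put $p_j=\mathbf y_j^-(\alpha)$ and $q_j=\mathbf y_j^+(\beta)$. Since $W=0$ on $J$, we have $M_j(0)p_j=\mathbf y_j^-(\beta)$.

For $j<n$ the two solutions coincide, so $q_j=M_j(0)p_j$. At the energy $E_n$, the transfer matrices of $W$ and $W+U$ across $e$ differ by at most $C\|U\|_{L^\infty(e)}$, by Gronwall's inequality. Hence
\[
|\mathbf y_n^+(l)-\mathbf y_n^-(l)|\le C\|U\|_{L^\infty(e)}|\mathbf y_n^-(0)| .
\]
The transfer matrices of $W$ between points of $e$ are bounded uniformly in $e$ and $W$, so
\[
|q_n-M_n(0)p_n|\le C'\|U\|_{L^\infty(e)}|p_n| .
\]
If $C'\tau_1\le\tau_0$, Lemma \ref{lem_local} provides $\varphi|_e$ satisfying \eqref{eq_phi}, with $M_j(\varphi|_e)p_j=q_j$ for all $j$. Consider the solution for the potential $W+V[\varphi]$, at the energy $E_j$, that starts from $P_{j,e}^-$. It equals $y_j^-$ on $[0,\alpha]$ and $y_j^+$ on $[\beta,l]$, so it ends at $P_{j,e}^+$.
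\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

\begin{proof}
List the elements of $S$ as $E_1,E_2,\dots$, without repetition. Choose pairwise disjoint nondegenerate closed intervals $J_1,J_2,\dots$ in $[\ell/3,2\ell/3]$. Define
\[
h(x)=\min(1,\varepsilon)\ \text{ in case }(i),\qquad h(x)=\min\left(1,\varepsilon,\frac{g(x)}{1+|x|}\right)\ \text{ in case }(ii).
\]
We construct smooth functions $\varphi_n$ and families $P_n$ by induction. With $W_0=0$ and $W_n=V[\varphi_1]+\dots+V[\varphi_n]$, they will have the following properties.
\begin{enumerate}
\item[(a)] $\varphi_n$ is supported in the copies of $J_n$, and both $\varphi_n$ and $V[\varphi_n]$ are $O(1/|x|)$.
\item[(b)] The functions $V[\varphi_n]$ and $\varphi_n^{(i)}$, $0\le i\le n+2$, are bounded in absolute value by $2^{-n}h$.
\item[(c)] $P_j$ is an $E_j$-datum for $W_n$, for every $j\le n$.
\end{enumerate}

Suppose that this has been done up to $n-1$, and let $A=H+W_{n-1}-E_n$. The potential $W_{n-1}$ is bounded by $1$, is $O(1/|x|)$, and vanishes on the copies of $J_n$. We look for a real $U$ such that $A+U$ has a nontrivial kernel. Since $\|Au\|^2=\|A\operatorname{Re}u\|^2+\|A\operatorname{Im}u\|^2$, approximate eigenvectors can always be taken real, with no increase in the support or in the relative error.

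In case $(i)$ we have $E_n\in\ess(H)=\ess(H+W_{n-1})$. By Proposition \ref{prop_basic}, for every $\gamma\in(0,1]$ there is a real, compactly supported unit vector $u\in D(H)$ with $\|Au\|\le\gamma/8$. Theorem \ref{thm_abstract} gives $U$ and a real $\psi\in\ker(A+U)$ with $\|\psi-u\|\le1/2$, so $\psi\ne0$. Here
\begin{equation}\label{eq_U1}
\|U\|_\infty\le2^{13}\gamma,\qquad U(x)=O(1/|x|).
\end{equation}

In case $(ii)$ we take $u$ from Definition \ref{def_sigma}. On its support $W_{n-1}$ is $O(1/R)$. Thus $\|Au\|\le K_1/R$ for arbitrarily large $R$, with $K_1$ independent of $R$. We apply Theorem \ref{thm_abstract} with $\gamma=8K_1/R$, and again $\psi\neq0$. Using \eqref{eq_abstract} for $|x|\le2R$ and \eqref{eq_tail} for $|x|>2R$, we get
\begin{equation}\label{eq_U2}
|U(x)|\le\frac{K_2}{R+|x|},
\end{equation}
with $K_2$ independent of $R$.

In both cases the quantity
\[
\vartheta=\sup_e\ \sup_{x\in e}\frac{\|U\|_{L^\infty(e)}}{h(x)}
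\]
can be made arbitrarily small. In case $(i)$ we let $\gamma\to0$ in \eqref{eq_U1}. In case $(ii)$ we let $R\to\infty$ in \eqref{eq_U2}, using that $h$ is bounded below on bounded sets and that $|x|h(x)\to\infty$.

Let $P_n$ be the family of boundary values of $\psi$. For small $\vartheta$, Proposition \ref{prop_add} applies with $J=J_n$ and $W=W_{n-1}$. It gives a function $\varphi_n$ satisfying (c). All norms on $F$ are equivalent, so \eqref{eq_phi} gives (a), and also (b) once $\vartheta$ is small enough. This completes the induction.

Put $\varphi=\sum_n\varphi_n$. By (b), this series and all its derivatives converge uniformly. Since the supports are disjoint,
\[
V:=V[\varphi]=\sum_nV[\varphi_n].
\]
Both $\varphi$ and $V$ are bounded by $h$. They tend to zero at infinity, being uniform limits of functions that do, and they are $O(1/|x|)$ if $S$ is finite. Finally, fix $j$. The family $P_j$ does not change after step $j$, and transfer matrices depend continuously on the potential. By (c), $P_j$ is an $E_j$-datum for $V$. Hence $E_j$ is an eigenvalue of $H+V$.
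\end{proof}

\section{Describing $\Sigma$}

In this section we prove Theorem \ref{thm_sigma}. For $k\ge0$ let $D_k=\{2^k\le\rho<2^{k+1}\}$. For $k\geq1$ let $\widetilde D_k=D_{k-1}\cup D_k\cup D_{k+1}$ and
\[
\delta_k(E)=\inf\left\{\|(H-E)v\|:\ v\in D(H),\ \|v\|=1,\ v=0\text{ outside }\widetilde D_k\right\}.
\]
For large $k$ this is a finite, $1$-Lipschitz function of $E$. If $\liminf_k2^k\delta_k(E)<\infty$, then $E\in\Sigma$.

\subsection{Cutting Off a Solution}

\begin{lem}\label{lem_annulus}
For every $\Lambda>0$ there are $C_\Lambda$ and $m_0$ with the following property. Let $m\ge m_0$ be an integer and let $W$ be a complex function with $|W|\le\Lambda$. Suppose that $u\in D(H)$ satisfies $(H+W)u=0$ on $\{\rho\ge2^{m-1}\}$ and
\begin{equation}\label{eq_far}
2\|u1_{\{\rho<2^m\}}\|<\|u1_{\{\rho\ge2^m\}}\| .
\end{equation}
Then for some $k\ge m$ there is a nonzero $v\in D(H)$, vanishing outside $\widetilde D_k$, with
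\[
\|(H+W)v\|\le C_\Lambda2^{-k}\|v\| .
\]
\end{lem}

\begin{proof}
Let $a_j=\|u1_{D_j}\|$ and $b=\|u1_{\{\rho<2^m\}}\|$. There is $n\ge m$ with $2^na_n>2^mb$, since otherwise $\sum_{j\ge m}a_j^2\le\frac43b^2$, contrary to \eqref{eq_far}. The sequence $2^{\min(j,n)}a_j$ tends to zero, so it attains its positive maximum at some $j=k$. By the choice of $n$ we have $k\ge m$, and by maximality $a_{k\pm1}\le2a_k$.

Fix $\phi\in C_c^\infty(1/2,4)$ equal to $1$ on $[1,2]$. Let $\chi=\phi(2^{-k}\rho)$ and $v=\chi u$. Then $\|v\|\ge a_k>0$ and $(H+W)v=[H,\chi]u$. If $m_0$ is large, every edge that meets the support of $\chi$ lies in $\widetilde D_k$, where $|Hu|\le\Lambda|u|$. Summing \eqref{eq_comm} over these edges gives
\[
\|[H,\chi]u\|\le C2^{-k}(1+\Lambda)\|u1_{\widetilde D_k}\|\le3C(1+\Lambda)2^{-k}a_k .\qedhere
\]
\end{proof}

We will check \eqref{eq_far} as follows. Let $u_n$ be unit vectors that tend weakly to zero, with $\|Hu_n\|$ bounded. By \eqref{eq_interp} and compactness, they tend to zero in $L^2$ on every bounded set. Thus, for each fixed $m$, they eventually satisfy \eqref{eq_far}. This applies in particular if $(H-E)u_n\to0$ and $E$ is not an eigenvalue of $H$, since every weak limit point then lies in $\ker(H-E)=\{0\}$.

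\subsection{Proof of Theorem \ref{thm_sigma}}

\begin{proof}
$(i)$ Let $f\in L^2(\Gamma)$ have compact support, and let $\mu_f$ be its spectral measure. For $\mu_f$-almost every $E$ we have $\liminf_{r\to0}\mu_f((E-r,E+r))/r>0$, and hence
\[
\|(H-E-i\eta)^{-1}f\|^2=\int\frac{d\mu_f(t)}{(t-E)^2+\eta^2}\longrightarrow\infty\qquad\text{as }\eta\downarrow0 .
\]
Fix such an $E$ that is not an eigenvalue. Let $u_\eta$ be the normalization of $(H-E-i\eta)^{-1}f$. Then $(H-E)u_\eta\to0$, and $(H-E-i\eta)u_\eta$ vanishes outside the support of $f$. For every large $m$, Lemma \ref{lem_annulus} therefore applies to $u_\eta$ for small $\eta$, with $W=-E-i\eta$ and $\Lambda=|E|+1$. Since $\|(H-E)v\|\le\|(H-E-i\eta)v\|$, we obtain $k\ge m$ with $\delta_k(E)\le C_\Lambda2^{-k}$. Thus $E\in\Sigma$. Letting $f$ run over a countable dense set proves the first assertion.

Now let $I\subseteq\sigma(H)\cap(-\Lambda,\Lambda)$ be a nonempty open interval. We must show that $I$ meets $\Sigma$. By what we have just proved, we may assume that $H$ has only point spectrum in $I$, so that the eigenvalues are dense there. The sets
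\[
O_m=\{E\in I:\ \delta_k(E)<(C_\Lambda+1)2^{-k}\text{ for some }k\ge m\}
\]
are open for large $m$. Every open subinterval of $I$ contains infinitely many eigenvalues, and the corresponding normalized eigenfunctions tend weakly to zero. By Lemma \ref{lem_annulus}, some of these eigenvalues lie in $O_m$. So each $O_m$ is dense in $I$. By Baire's theorem their intersection is nonempty, and it is contained in $\Sigma$.

$(ii)$ Write $\delta_k=\delta_k(E)$. Since $E\notin\Sigma$, we have $2^k\delta_k\to\infty$. Define a positive function $h$ by
\[
h=\tfrac12\min(1,\delta_{j-1},\delta_j,\delta_{j+1})\quad\text{on }D_j
\]
for large $j$, and by $h=1/2$ on the remaining bounded set. For every $t>0$, the function $t(1+|x|)h(x)$ is a gauge.

Suppose that the assertion fails for all these gauges. Then there are potentials $V_n$ with $|V_n|\le h/n$ and unit vectors $u_n$ with $(H+V_n-E)u_n=0$. In particular $(H-E)u_n\to0$. For every large $m$, Lemma \ref{lem_annulus} applies to some $u_n$, with $W=V_n-E$ and $\Lambda=|E|+1$. It yields $k\ge m$ with
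\[
\delta_k\le C_\Lambda2^{-k}+\sup_{\widetilde D_k}h\le C_\Lambda2^{-k}+\tfrac12\delta_k .
\]
This contradicts $2^k\delta_k\to\infty$.
\end{proof}

\subsection{Further Discussion}

The eigenvalues in Theorem \ref{thm_main} are embedded in the essential spectrum, which the perturbation does not change. We make no claim about the type of the rest of the spectrum of $H+V$. In particular, we do not know whether an arbitrarily small potential can remove all the absolutely continuous spectrum of every graph, as it can on $\mathbb Z$ \cite{AD}. The constants in Lemma \ref{lem_local} deteriorate too quickly with the number of energies for our argument to give this.

\section{Examples}

\subsection{Trees, Antitrees and Graphs with Long Edges}

Suppose that the original edge lengths of $\Gamma$ are unbounded, as for the sparse radial trees of \cite{BF} and the sparse antitrees of \cite[Section 5.2]{BL}. For $E>0$, cutting off $\cos(\sqrt E\,t)$ smoothly inside the middle third of a long edge $e$ gives an approximate eigenvector with error $O(1/l(e))$. Hence $[0,\infty)\subseteq\ess(H)$, and Theorem \ref{thm_main}$(i)$ applies to every countable subset of $(0,\infty)$.

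If infinitely many edges have length at least a fixed multiple of their distance from the root, the same vectors show that $(0,\infty)\subseteq\Sigma$. Then part $(ii)$ also applies to every such set. Neither statement uses any relation between different edges of one generation, so both hold in situations where the decomposition of \cite{BL} is unavailable.

\subsection{Periodic Graphs}

Let $\Gamma$ and the vertex conditions be invariant under a free, cocompact action of $\mathbb Z^d$. Every $E\in\sigma(H)$ has a nonzero Bloch solution $u$, for which $|u|$ and $|u'|$ are periodic \cite[Chapter 4]{BK}. Take $\phi$ as in the proof of Lemma \ref{lem_annulus} and put $v=\phi(\rho/R)u$. Then $\|v\|\ge cR^{d/2}$ and $\|(H-E)v\|\le CR^{d/2-1}$ for large $R$. Thus $\Sigma=\sigma(H)$, and every countable subset of the positive spectrum can be embedded at the rate \eqref{eq_rate}. This includes band edges and band crossings, and requires no hypothesis on the Fermi surface.

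\subsection{Disordered Media}

Theorem \ref{thm_main} and Corollary \ref{cor_dense} apply to every realization of a graph with random $\delta$-couplings, or with random edge lengths that are bounded below. For a single eigenvalue, the edges are not needed at all.

\begin{cor}\label{cor_other}
Let $\mathcal H=-\Delta+Q$, with $Q$ real and bounded, act on $L^2(\R^d)$ or on $\ell^2(G)$, where $G$ is a connected graph of bounded degree. For every $E\in\sigma(\mathcal H)$ and $\varepsilon>0$ there is a real $V$, with $|V|\le\varepsilon$ and $V(x)=O(1/|x|)$, such that $E$ is an eigenvalue of $\mathcal H+V$.
\end{cor}

\begin{proof}
Take $\rho=(1+|x|^2)^{1/2}$. The proof of \eqref{eq_tail} uses two properties of the cutoffs: the bound \eqref{eq_comm} with norms over the whole space, and the identity $[\mathcal H,\chi_k]u_k=0$. Both hold here. In the discrete case the second holds because $\chi_k=1$ within distance one of the support of $u_k$. Now apply Theorem \ref{thm_abstract} to $A=\mathcal H-E$, with $\gamma$ small and with a real, compactly supported unit vector $u$ satisfying $\|Au\|\le\gamma/8$.
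\end{proof}

According to the preprint \cite{OAI}, the weakly disordered Anderson model on $\mathbb Z^d$, $d\ge3$, almost surely has an interval of purely absolutely continuous spectrum. By Corollary \ref{cor_other}, each energy in such an interval becomes an eigenvalue under an arbitrarily small perturbation of Coulomb decay.

\section{Appendix: Proof of Proposition \ref{prop_basic}}

\begin{proof}[Proof of Proposition \ref{prop_basic}]
Fix a smooth nondecreasing $\zeta:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. On an edge $e=[0,l(e)]$ from $v$ to $v'$, define
\[
\rho(t)=1+|v|+\bigl(|v'|-|v|\bigr)\,\zeta\bigl(t/l(e)\bigr).
\]
On $e$ this function lies between $1+|v|$ and $1+|v'|$, so $\rho\geq1$ and $\bigl|\rho(x)-1-|x|\bigr|\le2\ell$. It is constant near each vertex, and its first two derivatives are bounded in terms of $\ell$.

It follows that $\chi$ is constant near each vertex, so multiplication by $\chi$ preserves the vertex conditions. Also $|\chi'|+|\chi''|\le C/r$. Since $[H,\chi]f=-2\chi'f'-\chi''f$, the estimate \eqref{eq_interp} gives both $\chi D(H)\subseteq D(H)$ and \eqref{eq_comm}.

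Let $H_0$ be the restriction of $H$ to compactly supported functions. Integration by parts shows that $H_0$ is symmetric and that $H\subseteq H_0^*$. Conversely, let $f\in D(H_0^*)$. Testing against functions supported inside one edge shows that $f\in H^2(e)$ for every $e$ and that $-f''=H_0^*f\in L^2(\Gamma)$. Testing against functions supported near one vertex, and using that the vertex condition is Lagrangian, shows that $f$ satisfies that condition. Hence $H_0^*=H$.

Finally, let $\phi\in C_c^\infty(\R)$ equal $1$ near $0$. By \eqref{eq_comm}, for every $f\in D(H)$ the functions $\phi(\rho/r)f$ converge to $f$ in the graph norm as $r\to\infty$. Thus $H$ is the closure of $H_0$, and $H^*=H_0^*=H$.
\end{proof}

\end{document}
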